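\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{rmkintro}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bkappa}{\boldsymbol{\kappa}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\ord}{ord}
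\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Divisibility of Heegner point Kolyvagin systems at Eisenstein primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve, $K$ a Heegner field, and $p>3$ a good ordinary non-anomalous prime that splits in $K$. We determine the power of $p$ dividing Kolyvagin's derived Heegner classes with $r\gg0$ sufficiently deep auxiliary primes, with no hypothesis on $E[p]$. The answer is the one predicted by Wei Zhang when $E[p]$ is irreducible. At Eisenstein primes, where $p=3$ is also allowed, it is different. If $-1$ lies in the image of Galois, the Tamagawa number of $E$ is replaced by a maximum over the isogeny class. Otherwise the divisibility grows linearly with $r$.

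We also prove an exact formula for every $r$, which extends Kolyvagin's structure theorem for Selmer groups of arbitrary corank to Eisenstein primes.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $E/\Q$ be an elliptic curve of conductor $N$ and $p$ an odd prime. Burungale, Castella, Grossi and Skinner \cite{BCGS} proved that the Heegner point Kolyvagin system of $E$ is non-zero at many good ordinary primes, including Eisenstein ones. When the representation $\bar\rho_E$ of $G_\Q$ on $E[p]$ is surjective, they also computed its divisibility index, confirming a conjecture of W.~Zhang. It is this second result that turns Kolyvagin's structure theorem into an exact formula for Shafarevich--Tate groups in arbitrary rank. Here we find and prove the corresponding statements without surjectivity (Theorems~\ref{thmA} and~\ref{thmB}).

\subsection{Main results}

Let $K$ be an imaginary quadratic field of discriminant $-D_K$. Throughout the paper we assume:
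\begin{gather}
\text{$D_K$ is odd, $D_K\neq3$, and all primes dividing $Np$ split in $K$;}\tag{Heeg}\label{Heeg}\\
\text{$p\nmid 2N$, $a_p\not\equiv0,1\pmod p$, and $E[p]$ is reducible if $p=3$.}\tag{ord}\label{ord}
\end{gather}
When $E[p]$ is reducible, \eqref{ord} is the hypothesis of the Eisenstein case of the main theorem of \cite{BCGS}. Fix a parametrisation $\pi:X_0(N)\to E$ with $\pi(\infty)=0$, and let $c_\pi$ be its Manin constant. For an elliptic curve $B/\Q$, let $t(B)$ be the $p$-adic valuation of the product of its Tamagawa numbers, and $\Omega(B)$ its real N\'eron period.

\subsubsection*{The divisibility index}

A \emph{Kolyvagin prime} is a prime $\ell\nmid Np$, inert in $K$, with
$M(\ell):=\min\{\ord_p(\ell+1),\ord_p(a_\ell)\}>0$.
For a squarefree product $n$ of $\nu(n)$ such primes put $M(n)=\min_{\ell\mid n}M(\ell)$, and let $\cN_k=\{n:M(n)\geq k\}$. With $T=T_pE$, Kolyvagin's derivative of the Heegner point of conductor $n$ is a class
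\[
\kappa_n\in\rH^1(K,T/p^{M(n)}T),\qquad \kappa_1\in\rH^1(K,T).
\]
Let $\ind(\kappa_n)$ be the largest $j\leq M(n)$ such that $\kappa_n$ has image zero in $\rH^1(K,T/p^jT)$, with $\ind(0)=\infty$. Put
\begin{equation}\label{eq:Mr}
\sM_r=\lim_{k\to\infty}\ \min\{\ind(\kappa_n):n\in\cN_k,\ \nu(n)=r\}\in\Z_{\geq0}\cup\{\infty\}.
\end{equation}
If $\bar\rho_E$ is surjective, the sequence $\sM_r$ is non-increasing, and restricting to $k\gg0$ does not affect its limit $\sM_\infty$ \cite[Prop.~2.2.1]{BCGS}. In that case Zhang's conjecture \cite[Conj.~4.5]{Zh2} asserts that $\sM_\infty=t(E)$ for optimal $\pi$.

Put $E^+=E$, and let $E^-$ be the twist of $E$ by $K$. Complex conjugation $c$ acts on the classes $\kappa_n$ with $\nu(n)=r$ by
\[
\epsilon_r=(-1)^{r+1}w(E),
\]
where $w(E)$ is the root number \cite[Prop.~5.4]{Gr}. We may thus view them as classes over $\Q$ for the curve $E^{\epsilon_r}$. Let $C^\pm\subset E^\pm[p^\infty]$ be the largest $G_\Q$-stable subgroup on which $c$ acts as $-1$. It is finite and cyclic. Define
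\[
A^\pm=E^\pm/C^\pm,\qquad p^{d_\pm}=\#C^\pm,\qquad d=d_++d_-,
\]
\[
\tau=2\ord_p(c_\pi)+t(A^+)+t(A^-)+\ord_p\frac{\Omega(A^+)\,\Omega(A^-)}{\Omega(E^+)\,\Omega(E^-)}.
\]
Then $p^d$ is the largest degree of a cyclic $p$-power isogeny within the isogeny class of $E$. In particular, $d>0$ exactly when $E[p]$ is reducible. For a $p$-power isogeny $\psi$, let $p^{e(\psi)}$ be the separable degree of its reduction modulo $p$.

\begin{thmintro}[The divisibility index]\label{thmA}
Assume \eqref{Heeg} and \eqref{ord}.
\begin{itemize}
\item[(i)] If $E[p]$ is irreducible, or if $-1\in\bar\rho_E(G_\Q)$, then for all $r\gg0$
\[
\sM_r=\ord_p(c_\pi)+\max_{\psi:E\to E'}\bigl(t(E')-e(\psi)\bigr),
\]
where $\psi$ runs over the cyclic $p$-power isogenies defined over $\Q$, including the identity.
\item[(ii)] If $E[p]$ is reducible and $-1\notin\bar\rho_E(G_\Q)$, then for all $r\gg0$
\[
2\sM_r=dr-d_{\epsilon_r}+\tau.
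\]
\end{itemize}
\end{thmintro}

Thus Zhang's formula $\sM_\infty=\ord_p(c_\pi)+t(E)$ holds whenever $E[p]$ is irreducible. In case (ii) the Kolyvagin system is non-zero, and yet $\sM_r\to\infty$.

\begin{rmkintro}
Both departures from Zhang's formula occur. In the reducible case, let $\theta$ be the constituent of $E[p]$ that is unramified at $p$. Then $-1\in\bar\rho_E(G_\Q)$ if and only if $\theta$ has even order.
\begin{itemize}
\item[(a)] Let $p=5$, and let $E$ and $E'$ be the twists by $-7$ of the curves 11a2 and $11\mathrm{a}1=X_0(11)$. Then $a_5=-1$, $t(E)=0$, $t(E')=1$, and the $5$-isogeny $E\to E'$ has $e=0$. So $\sM_r=\ord_5(c_\pi)+t(E)+1$ for $r\gg0$.
\item[(b)] Let $p=7$. A curve over $\Q_7$ with good reduction and $a_7=2$, together with its canonical subgroup, gives a point of $X_0(7)(\Q_7)$. Approximating it by rational points gives infinitely many $E/\Q$ with a $7$-isogeny and $a_7=2$. Their twists by $\theta^3$ have $a_7=2$ and fall under (ii).
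\end{itemize}
\end{rmkintro}

\subsubsection*{The structure theorem}

In the reducible case, a Kolyvagin prime $\ell$ satisfies $\theta(\mathrm{Frob}_\ell)=\pm\theta(c)$. We call this sign the \emph{type} of $\ell$. In the irreducible case we give every $\ell$ type $+$. Define $\sM'_r$ as in \eqref{eq:Mr}, but using only primes of type $+$, and replacing $\kappa_n$ by its image under the isogeny $E^{\epsilon_r}\to A^{\epsilon_r}$. Write
\[
\mathrm{Sel}_{p^\infty}(A^\pm/\Q)\simeq\bigoplus_{i\geq1}(\Q_p/\Z_p)[p^{a_i^\pm}],\qquad \infty\geq a_1^\pm\geq a_2^\pm\geq\cdots\geq0,
\]
where an infinite exponent stands for a summand $\Q_p/\Z_p$. Let $r^\pm$ be the corank of this group.

\begin{thmintro}[Exact structure theorem]\label{thmB}
Assume \eqref{Heeg} and \eqref{ord}. For every $r\geq0$ we have, in $\Z\cup\{\infty\}$,
\[
2\sM'_r=dr+d_{\epsilon_r}+\tau+\sum_{i>r+1}a_i^{\epsilon_r}+\sum_{i>r}a_i^{-\epsilon_r}.
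\]
\end{thmintro}

By the $p$-parity theorem \cite{DD},
\begin{equation}\label{eq:parity}
r^{\epsilon_r}\equiv r+1,\qquad r^{-\epsilon_r}\equiv r\pmod2.
\end{equation}
Theorem~\ref{thmB} therefore has the following immediate consequence.

\begin{corintro}\label{corC}
The least $r$ with $\sM'_r<\infty$ is $\nu=\max\{r^+,r^-\}-1$. If $|r^+-r^-|=1$, then
\[
\len\Sha(A^+/\Q)[p^\infty]_{/\mathrm{div}}+\len\Sha(A^-/\Q)[p^\infty]_{/\mathrm{div}}=2\sM'_\nu-d\nu-d_{\epsilon_\nu}-\tau.
\]
\end{corintro}

Here $/\mathrm{div}$ denotes the quotient by the maximal divisible subgroup. For $\nu=0$ the corollary is, by the Gross--Zagier formula, the $p$-part of the Birch and Swinnerton-Dyer formula for $A^+\times A^-$.

\subsection{Strategy}

There are three steps.
\begin{itemize}
\item[(A)] We express $\ind(\kappa_n)$, for each sufficiently deep $n$, in terms of the Selmer group with the transverse condition at $n$ (Theorem~\ref{thm:index}). The formula has no error term. We prove it first for anticyclotomic twists of $T$, where the case $n=1$ follows from the Main Conjecture. To pass from one $n$ to another we only need localisations to be non-zero, rather than non-zero modulo $p$. This is why $E[p]$ plays no role.
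\item[(B)] We compare these Selmer groups for isogenous curves (Lemma~\ref{lem:cassels}). A Kolyvagin prime enters Cassels' isogeny formula like a Tamagawa factor. Its contributions for $E^+$ and $E^-$ are opposite, and are reversed when its type changes. This gives the lower bounds in Theorem~\ref{thmA}.
\item[(C)] We construct $n$ for which the bounds are attained. At an Eisenstein prime, some Selmer classes vanish at almost all Kolyvagin primes of a given type, so the Selmer group of $E/K$ itself cannot in general be made cyclic. We work instead with all curves isogenous to $E^+$ or $E^-$ at once.
\end{itemize}

\subsection{Relation to previous works}

The structure theorem is due to Kolyvagin \cite{Ko} (see also \cite{Mc}). Jetchev \cite{Je} bounded $\sM_\infty$ from below by each single Tamagawa exponent. Zhang \cite{Zh1} proved $\sM_\infty=0$ under ramification hypotheses. The refined conjecture was proved at good ordinary split primes in \cite{BCGS}, and is studied further in \cite{CS}; for recent work at non-ordinary primes see \cite{Kim,LZ}. To our knowledge, the earlier exact results in arbitrary rank all require a large residual image. For surjective $\bar\rho_E$ our theorems are contained in \cite{Ko,BCGS}.

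The idea of twisting by anticyclotomic characters tending to $1$ is taken from \cite{BCGS}, as is the formula for $n=1$. In the Eisenstein case that formula rests on the Main Conjecture proved in \cite{CGLS,CGS}, whose Kolyvagin system bounds carry error terms. The ultraproducts of auxiliary primes are those of Sweeting \cite{Sw}. Step (A) adapts the graph-theoretic arguments of Mazur--Rubin \cite{MR} and Howard \cite{Ho1,Ho2}.

The case $\nu=0$ of Corollary~\ref{corC} is not new: see \cite{CGS} for Eisenstein primes, and the preprint \cite{OAI} for the full Birch and Swinnerton-Dyer formula in corank at most one. Our results in higher corank fall short of that conjecture. They concern only $\Sha_{/\mathrm{div}}$, and say nothing about finiteness of $\Sha$ or higher derivatives of $L(E,s)$. We do not treat anomalous or non-ordinary primes, nor the classes $\kappa_n$ with $M(n)$ small.

\section{Selmer groups at deep Kolyvagin primes}

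\subsection{Galois representations and isogenies}

Let $K_\infty/K$ be the anticyclotomic $\Z_p$-extension, $\Gamma=\Gal(K_\infty/K)$ and $\Lambda=\Z_p[[\Gamma]]$. Put $V=T\otimes\Q_p$, $L=K(E[p^\infty])$ and $L_\infty=LK_\infty$.

\begin{lemma}\label{lem:image}
\hfill
\begin{itemize}
\item[(a)] $K\cap\Q(E[p^\infty])=\Q$. The $G_K$-module $V$ is absolutely irreducible, and so is $E[p]$ if it is irreducible for $G_\Q$.
\item[(b)] Some element of $G_{K_\infty}$ acts on $T$ by a scalar $\not\equiv1\pmod p$.
\item[(c)] If $-1\in\bar\rho_E(G_\Q)$, some element of $G_K$ acts on $T$ as $-1$. If $-1\notin\bar\rho_E(G_\Q)$, every Kolyvagin prime has type $+$.
\end{itemize}
\end{lemma}

\begin{proof}
The field $K$ is ramified at a prime not dividing $Np$, which gives the first claim. The rest of (a) follows because $V$ is irreducible for $G_\Q$ and $c$ has the distinct eigenvalues $\pm1$.

Suppose $g\in G_K$ has both eigenvalues on $E[p]$ equal to $a\in\F_p^\times$. The prime-to-$p$ component of $g$, in the procyclic group it generates, fixes $K_\infty$ and acts on $T$ by the Teichm\"uller lift of $a$. Now $G_K$ contains a decomposition group at $p$. On it, $E[p]$ has constituents $\lambda$ and $\omega\lambda^{-1}$, where $\omega$ is cyclotomic and $\lambda$ is unramified with $\lambda(\mathrm{Frob}_p)=a_p$. Choosing $g$ with $\lambda(g)=a_p$ and $\omega(g)=a_p^2$ gives (b). Taking $a=-1$ gives the first part of (c). If $\ell$ has type $-$, then $\mathrm{Frob}_\ell\cdot c$ has both eigenvalues $-1$ on $E[p]$, so its $p$-th power acts as $-1$.
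\end{proof}

For a character $\alpha:\Gamma\to\Z_p^\times$ put $T_\alpha=T\otimes\alpha$, $V_\alpha=T_\alpha\otimes\Q_p$ and $W_\alpha=V_\alpha/T_\alpha$. The element in (b) is central in $\Gal(L_\infty/K)$ and in $\Gal(L/\Q)$. Hence, by Sah's lemma, every subquotient $M$ of $W_\alpha$ has $\rH^0(K,M)=0$, and $\rH^1(K,M)$ injects into $\mathrm{Hom}(G_{L_\infty},M)$. The same holds over $\Q$, with $L$ in place of $L_\infty$, for subquotients of $E^\pm[p^\infty]$. We use these facts freely.

Let $s$ be a sign, and let $e_+,e_-$ be a basis of $T_pE^s$ with $ce_\pm=\pm e_\pm$. Every $G_\Q$-stable lattice in $V_pE^s$ is homothetic to $\Z_pe_+\oplus p^{-i}\Z_pe_-$ for a unique $i$, and this lattice is stable exactly when $-d_{-s}\leq i\leq d_s$. Let $B_i^s$ be the corresponding quotient of $E^s$ by a cyclic group of order $p^{|i|}$. Put
\[
\cB^s=\{B_i^s:-d_{-s}\leq i\leq d_s\},\qquad i(B_i^s)=i.
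\]
Then $B_0^s=E^s$, $B_{d_s}^s=A^s$, and $B_{-i}^-$ is the twist of $B_i^+$. The only $p$-isogenies out of $B_i^s$ go to $B_{i+1}^s$ and $B_{i-1}^s$, when these exist. On their kernels $c$ acts as $-1$ and $+1$ respectively.

By Mazur and Kenku \cite{Ma,Ke}, a rational cyclic isogeny of degree $p^3$ exists only for $p=3$ and curves with complex multiplication by $\Q(\sqrt{-3})$. These are not ordinary at $3$. So
\begin{equation}\label{eq:few}
\#\cB^s=d+1\leq3\leq p.
\end{equation}

For $B\in\cB^s$ define
\[
\beta(B)=t(B)+\ord_p\bigl(\Omega(B)/\Omega(E^s)\bigr).
\]
Twisting by $K$ does not change $t$, since the primes dividing $N$ split in $K$ and the Tamagawa numbers at primes dividing $D_K$ divide $4$. Thus $\beta(E^s)=t(E)$ and $\tau=2\ord_p(c_\pi)+\beta(A^+)+\beta(A^-)$.

Let $\psi:E\to B_i^+$ be the cyclic isogeny. It scales N\'eron differentials by a number of valuation $|i|-e(\psi)$, and so does its twist. Of these two isogenies, one has $p^{|i|}$ real points in its kernel and the other has one. Therefore
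\begin{equation}\label{eq:periods}
\beta(B_i^+)+\beta(B_{-i}^-)-|i|=2\bigl(t(B_i^+)-e(\psi)\bigr).
\end{equation}

\subsection{Selmer structures and Heegner classes}

We treat two settings together. In each, $\mathsf W$ is a divisible Galois module with Tate module $\mathsf T$.
\begin{itemize}
\item[$(K)$] The base field is $K$ and $\mathsf W=W_\alpha$. The local condition at $w\mid p$ is the image of $\rH^1(K_w,\Fil_w^+V_\alpha)$, where $\Fil_w^+$ is the ordinary line. At all other places it is zero.
\item[$(\Q)$] The base field is $\Q$ and $\mathsf W=B[p^\infty]$ with $B\in\cB^+\cup\cB^-$. The local conditions are the Kummer images.
\end{itemize}
Finite submodules of $\mathsf W$ are given the preimages of these conditions. For $\alpha=1$, the Selmer group in setting $(K)$ is the sum of those of $E^+$ and $E^-$ in setting $(\Q)$.

In setting $(K)$, Shapiro's lemma identifies the cohomology of $T_\alpha$ with that of the $G_\Q$-module $T\otimes\mathrm{Ind}_K^\Q\alpha$, which has a perfect alternating pairing into $\Z_p(1)$. So in both settings we have a \emph{symmetric} local Tate pairing at each rational place, and the local conditions on $\mathsf W[p^j]=\mathsf T/p^j$ are their own annihilators.

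Let $\ell$ be a Kolyvagin prime, and $M$ a finite submodule killed by $p^{M(\ell)}$. The local cohomology of $M$ at $\ell$ is the direct sum of its unramified part $\rH^1_f$ and its \emph{transverse} part $\rH^1_\tr$. The latter consists of the classes that split over the completion of the ring class field of conductor $\ell$. Both conditions are preserved by local duality \cite[\S1.1]{Ho1}. In setting $(K)$ both groups are isomorphic to $M$. In setting $(\Q)$, Frobenius acts on $M$ as an involution and inverts tame inertia, so
\begin{equation}\label{eq:local}
\rH^1_f(\Q_\ell,M)\simeq M^{\mathrm{Frob}_\ell=1},\qquad \rH^1_\tr(\Q_\ell,M)\simeq M^{\mathrm{Frob}_\ell=-1}.
\end{equation}
Write $S_n(M)$ for the Selmer group with the transverse condition at the primes dividing $n$.

\begin{lemma}\label{lem:cont}
Fix $j\geq1$. If $\alpha$ is close enough to $1$, then $S_n(W_\alpha[p^j])=S_n(W_1[p^j])$ for all $n\in\cN_j$.
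\end{lemma}

\begin{proof}
We compare local conditions. Let $w\mid p$. Since $a_p\not\equiv1$, the group $\rH^1(K_w,T_\alpha/\Fil_w^+T_\alpha)$ is torsion-free and $\rH^2(K_w,\Fil_w^+T_\alpha)=0$. So the condition at $w$ is the image of $\rH^1(K_w,\Fil_w^+T_\alpha/p^j)$, which depends only on $\alpha$ modulo $p^j$. At $w\mid N$ it is the image of $\rH^0(K_w,W_\alpha)$ under the connecting map. If $p^h$ kills the finite group $\rH^0(K_w,W_1)$, this image is the same for all $\alpha\equiv1\pmod{p^{h+j}}$. The remaining conditions are unramified or transverse.
\end{proof}

We recall from \cite[\S\S1.7, 2.3]{Ho1}, \cite[\S4.1]{CGLS} and \cite[\S1.1]{BCGS} the $\Lambda$-adic derived Heegner classes $\bkappa_n$, with coefficients in $T\otimes\Lambda/p^{M(n)}$, and their specialisations $\bkappa_n(\alpha)$. They have the following properties.
\begin{itemize}
\item[(H1)] $\bkappa_n$ is ordinary at $p$, transverse at $n$ and unramified outside $Npn$. Also $\bkappa_n(\alpha)\in S_n(T_\alpha/p^{M(n)})$.
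\item[(H2)] Modulo $p^{M(n\ell)}$, a $\Lambda$-linear isomorphism $\rH^1_f\to\rH^1_\tr$ takes $\loc_\ell(\bkappa_n)$ to $\loc_\ell(\bkappa_{n\ell})$.
\item[(H3)] If $\alpha\equiv1\pmod{p^m}$ and $n\in\cN_m$, then $\bkappa_n(\alpha)\equiv(p+1-a_p)^2\kappa_n\pmod{p^m}$ \cite[Lem.~1.1.5]{BCGS}.
\end{itemize}
The factor in (H3) is a unit by \eqref{ord}.

\subsection{Deep primes}

Fix a non-principal ultrafilter on the positive integers. ``Almost all $k$'' will mean all $k$ in a member of it. A \emph{deep prime} $\fl$ is a sequence $(\ell_k)$ of Kolyvagin primes such that, for each $j$, we have $M(\ell_k)\geq j$ for almost all $k$. Sequences that agree for almost all $k$ are identified. The type of $\fl$ is that of almost all $\ell_k$.

A \emph{vertex} $\fn$ is a finite set of deep primes, written as a product. It is represented by a sequence of integers $n_k$. Let $\nu(\fn)$ be the number of primes in $\fn$, and let $u(\fn)$ be the number of type $+$ minus the number of type $-$.

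For a finite submodule $M\subset\mathsf W$, the groups $S_{n_k}(M)$ have bounded order. Their ultraproduct $S_\fn(M)$ is therefore a finite group, isomorphic to almost all of them. Put
\[
S_\fn(\mathsf W)=\varinjlim_jS_\fn(\mathsf W[p^j]),\qquad S_\fn(\mathsf T)=\varprojlim_jS_\fn(\mathsf T/p^j),\qquad \Sha_\fn(\mathsf W)=S_\fn(\mathsf W)_{/\mathrm{div}}.
\]
Since the global $\rH^0$ vanish, $S_\fn(\mathsf W)[p^j]=S_\fn(\mathsf W[p^j])$. Hence $S_\fn(\mathsf W)$ is cofinitely generated, and $S_\fn(\mathsf T)$ is its Tate module. For the empty vertex $1$ these are the usual Selmer groups. A superscript $\fl$ will indicate that no condition is imposed at $\fl$. In setting $(\Q)$ we write $S_\fn(B)$ and $\Sha_\fn(B)$.

The classes $\kappa_{n_k}$ define an element $\kappa_\fn\in S_\fn(T)$, and likewise we have $\bkappa_\fn(\alpha)\in S_\fn(T_\alpha)$. For $x$ in a free $\Z_p$-module $X$, put $\ind(x)=\sup\{j:x\in p^jX\}$. Then $\ind(\kappa_\fn)$ is the limit of $\ind(\kappa_{n_k})$ along the ultrafilter. Taking for $n_k$ an integer that attains the minimum in \eqref{eq:Mr}, we see that
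\begin{equation}\label{eq:min}
\sM_r=\min\{\ind(\kappa_\fn):\nu(\fn)=r\},
\end{equation}
and similarly for $\sM'_r$.

The same limits of local cohomology groups at $\fl$ give a free $\Z_p$-module $H=H_f\oplus H_\tr$. It has a perfect symmetric pairing for which both summands are isotropic. Each summand has rank $2$ in setting $(K)$ and rank $1$ in setting $(\Q)$. Let $\pr_f$ and $\pr_\tr$ be the projections.

\begin{lemma}\label{lem:dual}
Let $\fl\nmid\fn$. Let $I\subset H$ be the image of $S_\fn^\fl(\mathsf T)$, and put $Z=S_\fn(\mathsf W)\cap S_{\fn\fl}(\mathsf W)$.
\begin{itemize}
\item[(a)] $I\otimes\Q_p$ is maximal isotropic, $\loc_\fl S_\fn(\mathsf T)=I\cap H_f$, and $\loc_\fl S_{\fn\fl}(\mathsf T)=I\cap H_\tr$.
\item[(b)] $S_\fn(\mathsf W)/Z$ is dual to $H_\tr/\pr_\tr I$, and $S_{\fn\fl}(\mathsf W)/Z$ is dual to $H_f/\pr_fI$.
\item[(c)] In setting $(\Q)$, the module $I$ lies in $H_f$ or in $H_\tr$. On passing from $\fn$ to $\fn\fl$, the corank of $S_\fn(B)$ and the dimension of $S_\fn(B[p])$ each change by $\pm1$. The dimension drops if $\loc_\fl S_\fn(B[p])\neq0$.
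\end{itemize}
\end{lemma}

\begin{proof}
By Poitou--Tate duality for almost all $k$, the image of $S_\fn^\fl(\mathsf T/p^j)$ in $H/p^j$ is its own annihilator. In the limit, the image of $S_\fn^\fl(\mathsf W)$ in $H\otimes\Q_p/\Z_p$ is the annihilator of $I$. Its divisible part is the image of $I\otimes\Q_p/\Z_p$. This gives (a). Intersecting with $H_f\otimes\Q_p/\Z_p$ and with $H_\tr\otimes\Q_p/\Z_p$ gives (b). Part (c) holds because a hyperbolic plane over $\Q_p$ or $\F_p$ has just two isotropic lines.
\end{proof}

\subsection{Cassels' formula at a vertex}

Let $\chi:B\to B'$ be a $p$-power isogeny between members of $\cB^s$, with dual $\hat\chi$. Put
\[
\sigma_\fn(\chi)=\len S_\fn(\ker\chi)=\len\ker\bigl(S_\fn(B)\to S_\fn(B')\bigr).
\]

\begin{lemma}\label{lem:cassels}
Let $\fn$ be a vertex and $u=u(\fn)$.
\begin{itemize}
\item[(a)] $\sigma_\fn(\chi)-\sigma_\fn(\hat\chi)=\beta(B')-\beta(B)+u\cdot\bigl(i(B')-i(B)\bigr)$.
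\item[(b)] Let $B=B_i^s$, let $\varphi:B\to E^s$ be the cyclic isogeny, and let $\varrho$ be the corank of $S_\fn(B)$. Let $j_\fn(B)$ be the length of the kernel of $\varphi$ on $S_\fn(B)_{\mathrm{div}}$. Then
\[
\len\Sha_\fn(E^s)+t(E)=\len\Sha_\fn(B)+2j_\fn(B)+\beta(B)+ui-\varrho|i|.
\]
\item[(c)] The function $i\mapsto\beta(B_i^s)$ is concave, and its successive differences are congruent to $r^s$ modulo $2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $M=\ker\chi$, so that $\ker\hat\chi$ is its Cartier dual. By the Greenberg--Wiles formula \cite[Thm.~2.19]{DDT}, the left side equals
\[
\sum_v\bigl(\len\mathcal L_v-\len\rH^0(\Q_v,M)\bigr),
\]
where $\mathcal L_v$ is the local condition at $v$. For $\fn=1$ we have $\mathcal L_v=B'(\Q_v)/\chi B(\Q_v)$, and the sum is $\beta(B')-\beta(B)$ by Cassels \cite{Ca}.

A Kolyvagin prime contributes $0$ to that sum. With the transverse condition it contributes
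$\len M^{\mathrm{Frob}_\ell=-1}-\len M^{\mathrm{Frob}_\ell=1}$, by \eqref{eq:local}. For $\ell$ of type $\pm$ this is
\[
\pm\bigl(\len M^{c=-1}-\len M^{c=1}\bigr)=\pm\bigl(i(B')-i(B)\bigr).
\]

(b) Apply (a) to $\chi=p^m\varphi$ with $m$ large. The kernel of $\hat\varphi$ on $S_\fn(E^s)_{\mathrm{div}}$ has length $\varrho|i|-j_\fn(B)$. So
\[
\sigma_\fn(\chi)=\len\Sha_\fn(B)+m\varrho+j_\fn(B),\qquad
\sigma_\fn(\hat\chi)=\len\Sha_\fn(E^s)+m\varrho+\varrho|i|-j_\fn(B).
\]

(c) The congruence follows from (b) with $\fn=1$, since the groups $\Sha_1$ have even length by the Cassels--Tate pairing. Now suppose $B=B_i^s$ has two neighbours. Then $B[p]$ is the direct sum of the two kernels, and the sum of their local conditions is contained in that of $B[p]$. The Greenberg--Wiles sum for $B[p]$ is zero. Hence $\beta(B_{i+1}^s)+\beta(B_{i-1}^s)-2\beta(B_i^s)\leq0$.
\end{proof}

\section{The index of a derived class and anticyclotomic Iwasawa theory}

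This section proves the following result, in setting $(K)$ with $\alpha=1$.

\subsection{The formula and its base case}

\begin{thm}\label{thm:index}
For every vertex $\fn$, the class $\kappa_\fn$ is non-zero if and only if $S_\fn(T)$ has rank one. In that case
\[
2\ind(\kappa_\fn)=2\ord_p(c_\pi)+2t(E)+\len\Sha_\fn(E^+)+\len\Sha_\fn(E^-).
\]
\end{thm}

Until the last step of the proof we assume that $\pi$ is the optimal parametrisation. Then $p\nmid c_\pi$ by \cite[Cor.~4.1]{Ma}.

Write $p=v\bar v$ in $K$. Let $\mathfrak X$ be the Pontryagin dual of the Selmer group of $E[p^\infty]$ over $K_\infty$ whose classes are unrestricted above $\bar v$ and locally trivial elsewhere. Let $\mathcal L^{\mathrm{BDP}}\in\Lambda^{\mathrm{ur}}=\Lambda\hat\otimes\Z_p^{\mathrm{ur}}$ be the Bertolini--Darmon--Prasanna $p$-adic $L$-function, normalised as in \cite[Thm.~1.2.1]{BCGS}. The anticyclotomic Main Conjecture states that $\mathfrak X$ is torsion and
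\begin{equation}\label{eq:IMC}
\mathrm{char}_\Lambda(\mathfrak X)\Lambda^{\mathrm{ur}}=(\mathcal L^{\mathrm{BDP}})^2.
\end{equation}

\begin{prop}\label{prop:IMC}
Under \eqref{Heeg} and \eqref{ord}, the equality \eqref{eq:IMC} holds.
\end{prop}

\begin{proof}
For reducible $E[p]$ this is proved in \cite{CGS}. For irreducible $E[p]$ and $p>3$ it is proved after inverting $p$ in \cite{BCS}. Both results are stated in \cite[Thm.~1.2.13]{BCGS}. So assume that $E[p]$ is irreducible. It is then absolutely irreducible for $G_K$, and hence $p\nmid\mathcal L^{\mathrm{BDP}}$ by Hsieh \cite[Thm.~B]{Hs}. It remains to show that $\mathfrak X/p\mathfrak X$ is finite.

Put $R=\Lambda/p$, let $\Phi$ be its field of fractions, and let $\bar{\mathbf T}=E[p]\otimes R$ and $\bar{\mathbf V}=\bar{\mathbf T}\otimes_R\Phi$. Primes that split in $K$ are finitely decomposed in $K_\infty$. So $\rH^1(K_w,\bar{\mathbf V})=0$ for $w\mid N$. For $w\mid p$ this space is a plane, containing the ordinary line $\rH^1(K_w,\Fil_w^+\bar{\mathbf V})$. Let $Y$ be the space of global classes for $\bar{\mathbf V}$ unramified outside $Np$, and $Y_{\mathrm{ord}}$ the subspace of classes ordinary at $v$ and $\bar v$. The reduction $x$ of $\bkappa_1$ lies in $Y_{\mathrm{ord}}$.

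By the explicit reciprocity law \cite{CH}, in the form given in \cite[\S1.2.2]{BCGS}, a $\Lambda$-linear map $\rH^1(K_v,\Fil_v^+T\otimes\Lambda)\to\Lambda^{\mathrm{ur}}$ sends $\loc_v(\bkappa_1)$ to a unit multiple of $\mathcal L^{\mathrm{BDP}}$. So $\loc_v(\bkappa_1)$ has non-zero image in $\rH^1(K_v,\Fil_v^+\bar{\mathbf T})$. This $R$-module is torsion-free because $\Fil_v^+E[p]$ is ramified. Hence $\loc_v(x)\neq0$. The choice of $v$ was arbitrary, so also $\loc_{\bar v}(x)\neq0$.

We claim that $Y_{\mathrm{ord}}=\Phi x$. Suppose that $y\in Y_{\mathrm{ord}}$ is independent of $x$, and scale it to have coefficients in $\bar{\mathbf T}$. The restrictions of $x$ and $y$ to $G_{L_\infty}$ are independent by Lemma~\ref{lem:image}(b). The module $\bar{\mathbf V}$ is absolutely irreducible. Its conjugate $\bar{\mathbf V}^c$ has a different determinant. Therefore the vectors
\[
\bigl(x(\gamma),y(\gamma),x(c\gamma c),y(c\gamma c)\bigr),\qquad\gamma\in G_{L_\infty},
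\]
span $\bar{\mathbf V}^2\oplus(\bar{\mathbf V}^c)^2$. Since $(\gamma c)^2=\gamma\cdot c\gamma c$, the pairs $\bigl(x((\gamma c)^2),y((\gamma c)^2)\bigr)$ form an additive group that spans $\bar{\mathbf V}^2$. The determinant is a non-zero quadratic form on $\bar{\mathbf V}^2$, so it does not vanish on this group.

A non-zero value is detected in a finite quotient of $R$. By \v Cebotarev's theorem there is thus a Kolyvagin prime $\ell$ at which $x$ and $y$ span $\rH^1_f(K_\ell,\bar{\mathbf V})$. By (H1) and (H2), the reduction of $\bkappa_\ell$ is transverse and non-zero at $\ell$. It therefore pairs non-trivially at $\ell$ with $x$ or $y$. It pairs trivially with both at every other place. This contradicts global reciprocity, and proves the claim.

Finally, let $z\in Y$ be trivial at one of $v,\bar v$. Reciprocity for $z$ and $x$ shows that $z$ is ordinary at the other. So $z\in\Phi x$, and hence $z=0$. Complex conjugation gives the same vanishing for $\bar{\mathbf V}^c$. Since $E[p^\infty]$ has no non-zero points over the completions of $K_\infty$ above $p$, this says that $\mathfrak X/p\mathfrak X$ has $R$-rank zero.
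\end{proof}

Let $\alpha_m:\Gamma\to\Z_p^\times$ be the characters of \cite[Def.~1.2.2]{BCGS}. They are non-trivial and satisfy $\alpha_m\equiv1\pmod{p^m}$. Given \eqref{eq:IMC}, it is shown in \cite[Lem.~1.2.5, Rem.~1.2.9, Cor.~1.2.12]{BCGS} that for $\alpha=\alpha_m$ with $m\gg0$ the module $S_1(T_\alpha)$ has rank one, and
\begin{equation}\label{eq:base}
2\ind(\bkappa_1(\alpha))=\len\Sha_1(W_\alpha)+2t(E).
\end{equation}
The formula there involves $W_{\alpha^{-1}}$, whose Selmer group is isomorphic to that of $W_\alpha$ by complex conjugation. It also has a factor at $p$, which is trivial under \eqref{ord}.

\subsection{Rigidity for anticyclotomic twists}

Fix $\alpha=\alpha_m$ as in \eqref{eq:base}. All the spaces $S_\fn^\fl(T_\alpha)\otimes\Q_p$ lie in one vector space $\mathcal H$, obtained by dropping the conditions at arbitrary finite sets of deep primes.

\begin{lemma}\label{lem:cheb0}
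Given finitely many subspaces of $\mathcal H$ of dimension at most $2$, there is a deep prime $\fq$, outside any prescribed finite set, such that $\loc_\fq$ maps each of them injectively into $H_f\otimes\Q_p$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_h$ be integral classes that form a basis of the sum of the subspaces. Let $\mathcal G$ be the group of sequences $\gamma=(\gamma_k)$ in $G_{L_\infty}$. Evaluating representatives of $x_i$ modulo $p^j$ at $\gamma_k$, and passing to the limit in $k$ and then in $j$, defines $G_K$-equivariant homomorphisms $x_i:\mathcal G\to T_\alpha$. They are linearly independent, because restriction to $G_{L_\infty}$ is injective modulo each $p^j$.

The module $V_\alpha$ is absolutely irreducible, and its conjugate $V_\alpha^c\simeq V_{\alpha^{-1}}$ has a different determinant. Hence the vectors $(x_i(\gamma),x_i(c\gamma c))_i$ span $V_\alpha^h\oplus(V_\alpha^c)^h$. The vectors
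\[
\bigl(x_i((\gamma c)^2)\bigr)_i=\bigl(x_i(\gamma)+x_i(c\gamma c)\bigr)_i
\]
therefore form an additive subgroup that spans $V^h$. In characteristic zero such a subgroup is Zariski dense. Injectivity on the given subspaces is a non-empty Zariski open condition on $V^h$, so some $\gamma$ satisfies it. For $j$ large, so does every vector congruent to this one modulo $p^j$.

For each $k$, take a finite Galois extension of $\Q$ that contains $K(E[p^k])$ and trivialises $T_\alpha/p^j$ and the $k$-th representatives of the $x_i$ modulo $p^j$. Choose a large prime $q_k$ with Frobenius $\gamma_kc$ in this extension. Then $\fq=(q_k)$ is a deep prime, and $\loc_\fq$ modulo $p^j$ is evaluation at $(\gamma c)^2$.
\end{proof}

In this subsection the \emph{rank} of $\fn$ is that of $S_\fn(T_\alpha)$. For a vertex of rank one put
\[
\delta(\fn)=2\ind(\bkappa_\fn(\alpha))-\len\Sha_\fn(W_\alpha)\in\Z\cup\{\infty\}.
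\]

\begin{lemma}\label{lem:step}
\hfill
\begin{itemize}
\item[(a)] Every vertex has odd rank.
\item[(b)] If $\bkappa_\fn(\alpha)\neq0$, then $\fn$ has rank one.
\item[(c)] Suppose $\fn$ has rank one, $\fl\nmid\fn$, and $\loc_\fl S_\fn(T_\alpha)\neq0$. Then $\fn\fl$ has rank one, $\loc_\fl S_{\fn\fl}(T_\alpha)\neq0$, and $\delta(\fn\fl)=\delta(\fn)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lem:dual}, and first work over $\Q_p$. Suppose that $I\cap H_f$ is a line, spanned by $x$. Let $y$ span the annihilator of $x$ in $H_\tr$. Then $I$ contains an element $x'+y$ with $x'\in H_f$. This element is isotropic, so $\langle x',y\rangle=0$ and $x'\in\Q_px$. Hence
\begin{equation}\label{eq:split}
I\otimes\Q_p=\Q_px\oplus\Q_py.
\end{equation}
By symmetry, $I\cap H_f$ has rank one if and only if $I\cap H_\tr$ does. So $\fn$ and $\fn\fl$ have ranks of the same parity. As the vertex $1$ has rank one, (a) follows.

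For (b), suppose that $\bkappa_\fn(\alpha)$ lies in a plane of $S_\fn(T_\alpha)\otimes\Q_p$. Choose $\fq$ with $\loc_\fq$ injective on this plane. Then $I\subset H_f$ at $\fq$, so $\loc_\fq\bkappa_{\fn\fq}(\alpha)=0$. This contradicts (H2).

In (c), the first two claims follow from \eqref{eq:split}, and $Z$ is finite. Let $p^a$, $p^{a'}$, $p^b$ and $p^{b'}$ be the indices of the rank one modules $I\cap H_f$, $\pr_fI$, $I\cap H_\tr$ and $\pr_\tr I$ in their saturations. The two quotients $\pr_fI/(I\cap H_f)$ and $\pr_\tr I/(I\cap H_\tr)$ are isomorphic, so $a-a'=b-b'$.

By Lemma~\ref{lem:dual}(b), $S_\fn(W_\alpha)/Z\simeq\Q_p/\Z_p\oplus\Z/p^{b'}$. The divisible part of $S_\fn(W_\alpha)$ meets $Z$ in a group of order $p^a$. The same reasoning applies to $\fn\fl$, and we obtain
\[
\len\Sha_\fn(W_\alpha)=\len Z-a+b',\qquad \len\Sha_{\fn\fl}(W_\alpha)=\len Z-b+a'.
\]
The second length exceeds the first by $2(a-b)$. On the other hand, (H2) gives
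\[
\ind(\bkappa_\fn(\alpha))+a=\ind(\bkappa_{\fn\fl}(\alpha))+b.
\]
Thus $\delta(\fn\fl)=\delta(\fn)$.
\end{proof}

\begin{prop}\label{prop:rigid}
We have $\delta(\fn)=2t(E)$ for every vertex $\fn$ of rank one.
\end{prop}

\begin{proof}
By \eqref{eq:base}, it suffices to show that $\delta(\fn)=\delta(\fn')$ for any two such vertices. We use induction on the size of their symmetric difference. We may assume that some $\fl$ divides $\fn'$ but not $\fn$. Let $x$ generate $S_\fn(T_\alpha)$. If $\loc_\fl(x)\neq0$, Lemma~\ref{lem:step}(c) lets us replace $\fn$ by $\fn\fl$, and we are done.

Suppose $\loc_\fl(x)=0$. By Lemma~\ref{lem:dual}(a) there is $y\in S_\fn^\fl(T_\alpha)$ independent of $x$. Choose a new deep prime $\fq$ such that $\loc_\fq$ is injective on the span of $x$ and $y$, and on $S_{\fn'}(T_\alpha)$. Then $\delta(\fn\fq)=\delta(\fn)$ and $\delta(\fn'\fq)=\delta(\fn')$.

Let $x'$ generate $S_{\fn\fq}(T_\alpha)$. The class $\loc_\fq(x')$ is transverse, non-zero and orthogonal to $\loc_\fq(x)$. So it is not orthogonal to $\loc_\fq(y)$. Global reciprocity gives $\langle x',y\rangle_\fq+\langle x',y\rangle_\fl=0$, whence $\loc_\fl(x')\neq0$. Thus $\delta(\fn\fq\fl)=\delta(\fn\fq)$. The induction hypothesis applies to $\fn\fq\fl$ and $\fn'\fq$.
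\end{proof}

\subsection{Passage to the trivial character}

For a cofinitely generated $\Z_p$-module $S$, let $a_1(S)\geq a_2(S)\geq\cdots$ be its exponents, defined as in the Introduction.

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Fix $\fn$. For $\alpha=\alpha_m$ with $m\gg0$, Lemma~\ref{lem:step} and Proposition~\ref{prop:rigid} give
\[
a_1(S_\fn(W_\alpha))=\infty,\qquad 2\ind(\bkappa_\fn(\alpha))=2t(E)+\sum_{i\geq2}a_i(S_\fn(W_\alpha)).
\]
Here both sides of the second equation are infinite when the rank exceeds one. Let $m\to\infty$. By (H3), the left side tends to $2\ind(\kappa_\fn)$. By Lemma~\ref{lem:cont}, each $a_i(S_\fn(W_\alpha))$ tends to $a_i(S_\fn(W_1))$, and the number of non-zero exponents is eventually constant. Since $S_\fn(W_1)=S_\fn(E^+)\oplus S_\fn(E^-)$, this proves the theorem for optimal $\pi$.

Any other parametrisation is the composite of the optimal one with an isogeny $\psi$. Isogenies of degree prime to $p$ change nothing, and multiplication by $p$ adds $2$ to both sides. So let $\psi:E\to B_i^+$ be cyclic, and let $\fn$ have rank one. Put $j=j_\fn(B_i^+)+j_\fn(B_{-i}^-)$. Then
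\[
\ind(\psi\kappa_\fn)=\ind(\kappa_\fn)+|i|-j.
\]
Add the formulas of Lemma~\ref{lem:cassels}(b) for $B_i^+$ and $B_{-i}^-$. The terms in $u$ cancel, and \eqref{eq:periods} gives
\[
2\ind(\psi\kappa_\fn)=2\bigl(|i|-e(\psi)\bigr)+2t(B_i^+)+\len\Sha_\fn(B_i^+)+\len\Sha_\fn(B_{-i}^-).
\]
Since $\ord_p(c_{\psi\circ\pi})=|i|-e(\psi)$, this is the required formula.
\end{proof}

\section{Proofs of Theorem~\ref{thmA} and Theorem~\ref{thmB}}

\subsection{The \v Cebotarev argument modulo $p$}

We call the type $+$ \emph{available} in all cases, and the type $-$ available if $E[p]$ is reducible and $-1\in\bar\rho_E(G_\Q)$. Let $\eta$ be an available type. By Lemma~\ref{lem:image}(c) there is $g_\eta\in G_\Q\setminus G_K$ acting on $T$ as $\eta c$. Replacing $g_\eta$ by its $2$-primary component, we may assume that it generates a pro-$2$ group.

Let $B\in\cB^+\cup\cB^-$. We call a class in $\rH^1(\Q,B[p])$ \emph{$\eta$-visible} if it is non-zero and does not come from a $G_\Q$-stable line on which $g_\eta$ acts as $-1$. We use the same term for elements of $S_\fn(B[p])$.

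\begin{lemma}\label{lem:chebp}
For some of the curves $B\in\cB^+\cup\cB^-$, let an $\eta$-visible class $z_B\in S_\fn(B[p])$ be given. Then there is a deep prime $\fl\nmid\fn$ of type $\eta$ with $\loc_\fl(z_B)\neq0$ for all these $B$.
\end{lemma}

\begin{proof}
We work with the $k$-th representatives, for each $k$. The image $z_B(G_L)$ is a non-zero $G_\Q$-submodule of $B[p]$. If it is a line $C$, then $z_B$ dies in $\rH^1(\Q,B[p]/C)$, and so comes from $C$. By visibility, the homomorphism
\[
f_B:G_L\to B[p]/(g_\eta-1)B[p]\simeq\F_p
\]
induced by $z_B$ is therefore non-zero. A group is not the union of $p$ subgroups of index $p$. So by \eqref{eq:few}, for each sign $s$ there is $\gamma_s\in G_L$ with $f_B(\gamma_s)\neq0$ for all the given $B\in\cB^s$.

By Lemma~\ref{lem:image}(a), some $h\in G_\Q\setminus G_K$ acts trivially on $T$. Then $f_B(h\gamma h^{-1})=sf_B(\gamma)$ for $B\in\cB^s$. The element
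\[
\gamma=\gamma_+\cdot h\gamma_+h^{-1}\cdot\gamma_-\cdot h\gamma_-^{-1}h^{-1}
\]
thus satisfies $f_B(\gamma)=2f_B(\gamma_s)\neq0$ for every given $B$.

Choose a large prime $\ell_k$ with Frobenius $\gamma g_\eta$ in a sufficiently large finite Galois extension of $\Q$ containing $K(E[p^k])$. It is a Kolyvagin prime of type $\eta$ with $M(\ell_k)\geq k$. Since $g_\eta$ generates a pro-$2$ group, $z_B(g_\eta)\in(g_\eta-1)B[p]$. Hence $\loc_{\ell_k}(z_B)$ is identified with $f_B(\gamma)\neq0$.
\end{proof}

\subsection{The divisibility index}

For $B\in\cB^+\cup\cB^-$ put
\[
q_\fn(B)=\dim S_\fn(B[p])-\sum_\chi\sigma_\fn(\chi),
\]
where $\chi$ runs over the $p$-isogenies out of $B$. There are at most two of them.

\begin{defi}
A vertex $\fn$ is \emph{generic} if $q_\fn(B)\leq1$ for every $B$, and $\min\{\sigma_\fn(\chi),\sigma_\fn(\hat\chi)\}=0$ for every $p$-isogeny $\chi$ between members of $\cB^+$ or of $\cB^-$.
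\end{defi}

\begin{lemma}\label{lem:generic}
There is a generic vertex all of whose primes have type $+$. If $\fn$ is generic and $\eta$ is an available type, then $\fn\fl$ is generic for some $\fl$ of type $\eta$.
\end{lemma}

\begin{proof}
Let $\fn$ be any vertex. Call a $p$-isogeny \emph{even} or \emph{odd} according as $g_\eta$ acts on its kernel by $1$ or $-1$. Duality exchanges the two kinds, and there is at most one of each kind out of a given $B$.

For each $B$ such that $S_\fn(B[p])$ contains an $\eta$-visible class, choose one. Take it in $S_\fn(\ker\chi)$ if there is an even $\chi$ out of $B$ with $\sigma_\fn(\chi)>0$. Let $\fl$ be given by Lemma~\ref{lem:chebp}. We describe the effect of passing from $\fn$ to $\fn\fl$.

Let $\chi$ be even. By \eqref{eq:local}, the transverse condition on $\ker\chi$ is zero. So $\sigma(\chi)$ drops by one if it is positive, and otherwise stays zero. By Lemma~\ref{lem:cassels}(a), the difference $\sigma(\chi)-\sigma(\hat\chi)$ drops by exactly one. Hence $\sigma(\hat\chi)$ is unchanged in the first case, and rises by one in the second. In particular, the condition $\min\{\sigma(\chi),\sigma(\hat\chi)\}=0$ is preserved.

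Now consider $q(B)$. If $S_\fn(B[p])$ contains a visible class, its dimension drops by one, by Lemma~\ref{lem:dual}(c). So $q(B)$ does not increase. It drops strictly unless there is an even $\chi$ out of $B$ with $\sigma_\fn(\chi)>0$. If $S_\fn(B[p])$ has no visible class, it is zero or equals $S_\fn(\ker\chi')$ for an odd $\chi'$. Then $q_\fn(B)=0$, and $\sigma$ does not drop for any isogeny out of $B$. Hence $q_{\fn\fl}(B)\leq1$.

This proves the second claim. For the first, start from $\fn=1$ and repeat the construction with $\eta=+$. After finitely many steps $\sigma(\chi)=0$ for every even $\chi$. After finitely many more, $q(B)\leq1$ for every $B$.
\end{proof}

Fix $r$. Put $\varrho_s=1$ if $s=\epsilon_r$, and $\varrho_s=0$ otherwise. For $u\in\Z$ define
\[
G_s(u)=\max_{-d_{-s}\leq i\leq d_s}\bigl(\beta(B_i^s)+ui-\varrho_s|i|\bigr).
\]

\begin{prop}\label{prop:bound}
Let $\fn$ be a vertex with $\nu(\fn)=r$ and $u(\fn)=u$. Then
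\[
2\ind(\kappa_\fn)\geq2\ord_p(c_\pi)+G_+(u)+G_-(u),
\]
with equality if $\fn$ is generic.
\end{prop}

\begin{proof}
If $\kappa_\fn\neq0$, then $S_\fn(E^s)$ has corank $\varrho_s$ by Theorem~\ref{thm:index}. The inequality follows from that theorem and Lemma~\ref{lem:cassels}(b).

Let $\fn$ be generic, and fix $s$. Among the $i$ attaining the maximum $G_s(u)$, choose one with $|i|$ largest, and put $B=B_i^s$. Let $\chi:B\to B_{i'}^s$ be a $p$-isogeny. Writing $g$ for the function being maximised, Lemma~\ref{lem:cassels}(a) gives
\[
\sigma_\fn(\chi)-\sigma_\fn(\hat\chi)=g(i')-g(i)+\varrho_s\bigl(|i'|-|i|\bigr).
\]
The right side is at most $0$. This is clear if $|i'|<|i|$, and if $|i'|>|i|$ then $g(i')\leq g(i)-1$. Genericity now forces $\sigma_\fn(\chi)=0$ for every $\chi$ out of $B$. It follows that $\dim S_\fn(B[p])\leq1$.

At the vertex $1$, the dimension of $S_1(B[p])$ is congruent to $r^s$ modulo $2$, by the Cassels--Tate pairing. By Lemma~\ref{lem:dual}(c) and \eqref{eq:parity}, both $\dim S_\fn(B[p])$ and the corank of $S_\fn(B)$ are then congruent to $\varrho_s$. So the corank equals $\varrho_s$, and $\Sha_\fn(B)=0$.

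If $i\neq0$, let $\chi$ be the first step of the cyclic isogeny $\varphi:B\to E^s$. The $p$-torsion in the kernel of $\varphi$ on $S_\fn(B)$ is $S_\fn(\ker\chi)=0$. Thus $j_\fn(B)=0$, as is also the case for $i=0$. Lemma~\ref{lem:cassels}(b) becomes
\[
\len\Sha_\fn(E^s)+t(E)=G_s(u).
\]
Since $\varrho_++\varrho_-=1$, Theorem~\ref{thm:index} gives the equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Suppose first that only the type $+$ is available. By Lemma~\ref{lem:image}(c), every vertex then has $u(\fn)=\nu(\fn)$. For $r\gg0$, \eqref{eq:min}, Lemma~\ref{lem:generic} and Proposition~\ref{prop:bound} give
\[
2\sM_r=2\ord_p(c_\pi)+G_+(r)+G_-(r).
\]
For $r$ large, the maximum $G_s(r)$ is attained at $i=d_s$, and equals $\beta(A^s)+rd_s-\varrho_sd_s$. Hence $2\sM_r=dr-d_{\epsilon_r}+\tau$. This proves (ii). It also proves (i) for irreducible $E[p]$, where $d=0$ and $\tau=2\ord_p(c_\pi)+2t(E)$.

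Now suppose that both types are available. Fix the parity of $r$. For $-d_-\leq i\leq d_+$ put
\[
h_+(i)=\beta(B_i^+)-\varrho_+|i|,\qquad h_-(i)=\beta(B_{-i}^-)-\varrho_-|i|.
\]
Then $G_\pm(u)=\max_i(h_\pm(i)\pm ui)$. By \eqref{eq:periods},
\begin{equation}\label{eq:minimax}
G_+(u)+G_-(u)\geq\max_i\bigl(h_+(i)+h_-(i)\bigr)=2\max_{\psi:E\to E'}\bigl(t(E')-e(\psi)\bigr).
\end{equation}
With Proposition~\ref{prop:bound}, this gives the lower bound for $\sM_r$ in (i).

We next find $u\equiv r\pmod2$ for which \eqref{eq:minimax} is an equality. By Lemma~\ref{lem:cassels}(c) and \eqref{eq:parity}, the functions $h_\pm$ are concave, and all their slopes are congruent to $r$ modulo $2$. Let $i_0$ maximise $h_++h_-$. Let $\lambda_\pm\geq\mu_\pm$ be the slopes of $h_\pm$ to the left and to the right of $i_0$. At the ends of the interval we put $\lambda_\pm=\infty$ or $\mu_\pm=-\infty$. Then
\[
\lambda_++\lambda_-\geq0\geq\mu_++\mu_-,
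\]
so the intervals $[-\lambda_+,-\mu_+]$ and $[\mu_-,\lambda_-]$ meet. Their finite endpoints are congruent to $r$, so they have a common point $u\equiv r\pmod2$. For this $u$, both functions $h_\pm(i)\pm ui$ are maximal at $i_0$, as required.

The integer $u$ depends only on the parity of $r$. For $r\gg0$, Lemma~\ref{lem:generic} gives a generic vertex with $(r+u)/2$ primes of type $+$ and $(r-u)/2$ of type $-$. By Proposition~\ref{prop:bound}, it attains the lower bound.
\end{proof}

\subsection{The structure theorem}

From now on all primes have type $+$. The module $A^s[p]$ has no stable line on which $c$ acts as $-1$. So every non-zero class in $S_\fn(A^s[p])$ is visible.

\begin{lemma}\label{lem:shift}
Let $\fn$ be a vertex. For each sign $s$ write $b_i=a_i(S_\fn(A^s))$.
\begin{itemize}
\item[(a)] For every $\fl\nmid\fn$ and every $i$, we have $a_i(S_{\fn\fl}(A^s))\geq b_{i+1}$.
\item[(b)] There is $\fl\nmid\fn$ of type $+$ such that, for both signs $s$, the exponents of $S_{\fn\fl}(A^s)$ are
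\[
(b_2,b_3,b_4,\dots)\quad\text{if }b_1=\infty,\qquad(\infty,b_3,b_4,\dots)\quad\text{if }b_1<\infty.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lem:dual}. Part (a) holds because $S_{\fn\fl}(A^s)$ contains $Z$, and $S_\fn(A^s)/Z$ embeds in $\Q_p/\Z_p$.

For (b), choose for each sign a summand $D\simeq(\Q_p/\Z_p)[p^{b_1}]$ of $S_\fn(A^s)$. By Lemma~\ref{lem:chebp} there is $\fl$ such that, for both signs, $\loc_\fl$ is injective on $D[p]$. It is then injective on $D$. As $b_1$ is the largest exponent, $S_\fn(A^s)=D\oplus Z$.

If $b_1=\infty$, then $I=H_f$. So $S_{\fn\fl}(A^s)=Z$ by Lemma~\ref{lem:dual}(b).

If $b_1<\infty$, then $I\cap H_f=0$, and Lemma~\ref{lem:dual}(b),(c) give $I=p^{b_1}H_\tr$. Hence $S_{\fn\fl}(A^s)/Z\simeq\Q_p/\Z_p$, and the divisible part of $S_{\fn\fl}(A^s)$ meets $Z$ in a group of order $p^{b_1}$. Therefore
\[
\len\Sha_{\fn\fl}(A^s)=\sum_{i\geq2}b_i-b_1\leq\sum_{i\geq3}b_i.
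\]
By (a), the exponents of $\Sha_{\fn\fl}(A^s)$ are at least $b_3,b_4,\dots$. So they are equal to these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\fn$ consist of $r$ primes of type $+$. Put $\epsilon=\epsilon_r$, and let $\kappa'_\fn$ be the image of $\kappa_\fn$ under $E^\epsilon\to A^\epsilon$. By Theorem~\ref{thm:index}, $\kappa'_\fn\neq0$ if and only if $S_\fn(A^\epsilon)$ has corank one and $S_\fn(A^{-\epsilon})$ is finite. In that case
\[
\ind(\kappa'_\fn)=\ind(\kappa_\fn)+d_\epsilon-j_\fn(A^\epsilon).
\]
Combining this with Theorem~\ref{thm:index}, and with Lemma~\ref{lem:cassels}(b) for $A^+$ and $A^-$, we obtain
\begin{equation}\label{eq:final}
2\ind(\kappa'_\fn)=dr+d_\epsilon+\tau+\len\Sha_\fn(A^+)+\len\Sha_\fn(A^-).
\end{equation}
Applying Lemma~\ref{lem:shift}(a) $r$ times gives $a_i(S_\fn(A^s))\geq a_{i+r}^s$. Hence
\begin{equation}\label{eq:tail}
\len\Sha_\fn(A^\epsilon)\geq\sum_{i>r+1}a_i^\epsilon,\qquad\len\Sha_\fn(A^{-\epsilon})\geq\sum_{i>r}a_i^{-\epsilon}.
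\end{equation}
This proves the inequality $\geq$ in the theorem. In particular, it proves the theorem if either sum is infinite.

Suppose both sums are finite, so that $r^\epsilon\leq r+1$ and $r^{-\epsilon}\leq r$. Construct $\fn$ from the vertex $1$ by applying Lemma~\ref{lem:shift}(b) $r$ times. By induction, the exponents of $S_\fn(A^s)$ are $(a_{r+1}^s,a_{r+2}^s,\dots)$, except that the first is replaced by $\infty$ when $r-r^s$ is positive and odd. By \eqref{eq:parity}, $S_\fn(A^\epsilon)$ has corank one and $S_\fn(A^{-\epsilon})$ is finite. Both inequalities in \eqref{eq:tail} are then equalities, and \eqref{eq:final} completes the proof.
\end{proof}

\end{document}
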